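\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lp}{\mathrm L}
\newcommand{\Hs}{\mathrm H}
\newcommand{\Cs}{\mathrm C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
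\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{Kinetic traces on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which bounded Lipschitz domains in dimension $d\ge2$ admit the kinetic trace estimate with weight $\min\{|v\cdot n|,|v\cdot n|^p\}$. For bounded or spherical velocities, the estimate holds if and only if the domain satisfies a one-sided, interior $\mathrm C^{1,1/(p+1)}$ condition. For Gaussian velocities, it holds if and only if $p\ge2$ and the domain satisfies a uniform interior ball condition. The classification extends to polynomial velocity weights and gives the exact growth of the trace constant with the velocity support. It follows from a single trace estimate, valid on every bounded Lipschitz domain, whose weight measures how deeply a characteristic penetrates the complement. This weight dominates Cessenat's exit-time weight and, up to a constant, every admissible monotone doubling weight for which a trace estimate holds. These results complete the classification of Niebel and Valentini and answer a question of Egger and Schlottbom.
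\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The kinetic trace problem}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain, that is, locally the epigraph of a Lipschitz function. The set $\Sigma\subset\partial\Omega$ of points with a tangent plane has full surface measure, and $n$ denotes the outward unit normal on it. Given a velocity space $V$ with measure $\mu$, put
\[
\Gamma=\Sigma\times V,\qquad \Gamma_\pm=\{(x,v)\in\Gamma:\pm v\cdot n(x)>0\},\qquad T=v\cdot\nabla_x .
\]
Weak solutions of kinetic Fokker--Planck equations belong to the space $\cX_\mu(\Omega)$ of real functions for which
\[
\norm{f}_{\cX_\mu(\Omega)}^2:=\norm{f}_{\Lp^2(\Omega;\Hs^1_\mu)}^2+\norm{Tf}_{\Lp^2(\Omega;\Hs^{-1}_\mu)}^2<\infty .
\]
Here $\norm{u}_{\Hs^1_\mu}^2=\int_V(u^2+|\nabla_vu|^2)\dd\mu$, and $\Hs^{-1}_\mu$ is the dual space with pivot $\Lp^2(\mu)$.

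Integration by parts suggests that the boundary values of such functions should be square integrable against $|v\cdot n|\dd\mu\dd S$. Albritton, Armstrong, Mourrat, and Novack asked whether this \emph{natural trace estimate} holds for Gaussian $\mu$ \cite[Question~1.8]{AAMN}. Niebel and Valentini \cite{NV} showed that it does not, and studied the weights
\[
\omega_p(|v\cdot n|),\qquad \omega_p(a):=\min\{a,a^p\},\qquad 1\le p<\infty .
\]
For bounded velocities they proved the $\omega_p$-trace estimate on $\Cs^{1,1/(p+1)}$ domains, and gave one counterexample domain for each smaller H\"older exponent. For Gaussian velocities they proved that, on $\Cs^{1,1}$ domains, the estimate holds precisely for $p\ge2$. This leaves open whether the estimate holds on a \emph{given} less regular domain, and which weight should replace $\omega_p$ when it fails. We answer both questions for Lipschitz domains.

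\subsection{Classification}

We work with the four velocity models of \cite{NV}.
\begin{itemize}[leftmargin=*]
\item The \emph{unrestricted Lebesgue} and \emph{unrestricted Gaussian} models have $V=\R^d$, with Lebesgue or standard Gaussian measure. Put $\cS=(0,\infty)$.
\item The \emph{bounded-support} model uses either of these measures, but admits only functions with velocity support in $\overline B_L$. Put $\cS=(0,L]$.
\item The \emph{spherical} model has $V=\Sph^{d-1}$, with surface measure and spherical gradient. Put $\cS=\{1\}$.
\end{itemize}
The last two are the \emph{bounded-velocity} models, and $\cS$ is the set of available speeds. The test class $\cD$ consists of the restrictions of functions in $\Cs_c^\infty(\R^d\times V)$, with $V$ replaced by $B_L$ in the bounded-support model. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
\[
\lambda(R):=\begin{cases}(1+R^2)^{1/2}&\text{if $\mu$ is Gaussian},\\ 1&\text{otherwise}.\end{cases}
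\]

For $0<\alpha\le1$, we say that $\Omega$ satisfies the \emph{interior $\Cs^{1,\alpha}$ condition} if there is $C_0>0$ such that
\begin{equation}\tag{$\mathrm I_\alpha$}\label{eq:I}
(x-y)\cdot n(x)\le C_0|x-y|^{1+\alpha}\qquad\text{for a.e.\ }x\in\partial\Omega\text{ and all }y\notin\Omega .
\end{equation}
Thus a paraboloid of fixed shape touches the boundary from inside. For $\alpha=1$ this is the uniform interior ball condition, with radius $1/(2C_0)$. Every $\Cs^{1,\alpha}$ domain satisfies \eqref{eq:I}, but the condition does not force the boundary to be $\Cs^1$. For example, an open ball from which a closed cube in its interior has been removed satisfies $(\mathrm I_1)$.

\begin{theorem}[Classification]\label{thm:class}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $1\le p<\infty$ and $0\le q<\infty$. Define
\[
k:=\begin{cases}
p+1&\text{in the bounded-velocity models},\\
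\min\{p+1,\ q+1,\ (p+q)/2\}&\text{in the unrestricted Gaussian model},\\
\min\{p+1,\ q-1\}&\text{in the unrestricted Lebesgue model}.
\end{cases}
\]
There is a constant $C$ such that
\begin{equation}\label{eq:pq}
\int_\Gamma f^2\,\frac{\omega_p(|v\cdot n|)}{\langle v\rangle^{q}}\dd\mu\dd S\le C\norm{f}_{\cX_\mu(\Omega)}^2\qquad\text{for all }f\in\cD
\end{equation}
if and only if $k\ge1$ and $\Omega$ satisfies $(\mathrm I_{1/k})$. In particular, the $\omega_p$-trace estimate, which is the case $q=0$,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item holds in the bounded-velocity models if and only if $\Omega$ satisfies $(\mathrm I_{1/(p+1)})$;
\item holds in the unrestricted Gaussian model if and only if $p\ge2$ and $\Omega$ satisfies the uniform interior ball condition;
\item never holds in the unrestricted Lebesgue model.
\end{enumerate}
\end{theorem}

Table~\ref{tab} displays the case $p=1$.

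\begin{table}[htbp]
\centering\small
\caption{The bounded Lipschitz domains on which the trace estimate with weight $|v\cdot n|\langle v\rangle^{-q}$ holds.}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Velocity model & Range of $q$ & Necessary and sufficient condition\\
\midrule
Bounded-velocity & $q\ge0$ & $(\mathrm I_{1/2})$\\
\midrule
Unrestricted Gaussian & $q<1$ & fails on every domain\\
 & $1\le q\le3$ & $(\mathrm I_{2/(q+1)})$\\
 & $q\ge3$ & $(\mathrm I_{1/2})$\\
\midrule
Unrestricted Lebesgue & $q<2$ & fails on every domain\\
 & $2\le q\le3$ & $(\mathrm I_{1/(q-1)})$\\
 & $q\ge3$ & $(\mathrm I_{1/2})$\\
\bottomrule
\end{tabular}
\end{table}

The positive half of Theorem~\ref{thm:class} comes from an estimate that needs no condition on the Lipschitz domain. For $(x,v)\in\Gamma_-$, define the \emph{penetration weight}
\begin{equation}\label{eq:W}
W_\Omega(x,v):=\min\left\{1,\ \inf_{s>0}\left(\lambda(|v|)^2s+\frac{s^3}{\dist(x+sv,\Omega)^2}\right)\right\},
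\end{equation}
where division by zero gives $+\infty$. On $\Gamma_+$ put $W_\Omega(x,v):=W_\Omega(x,-v)$. The weight is small only if the ray leaves $\Omega$ early and goes deep into the complement, compared with the kinetic scale $s^{3/2}$.

\begin{theorem}[Trace estimate on every Lipschitz domain]\label{thm:universal}
For every bounded Lipschitz domain $\Omega$ there is a constant $C_\Omega$, independent of $L$, such that in each of the four models
\[
\int_\Gamma f^2\,|v\cdot n|\,W_\Omega\dd\mu\dd S\le C_\Omega\norm{f}_{\cX_\mu(\Omega)}^2\qquad\text{for all }f\in\cD .
\]
\end{theorem}

The negative half comes from the optimality of this weight. Call a Borel function $\eta\colon(0,\infty)^2\to(0,1]$ \emph{admissible} if it is nondecreasing in its first variable and, for some $\Lambda\ge1$,
\begin{equation}\label{eq:doubling}
\eta(a',R')\le\Lambda\,\eta(a,R)\qquad\text{whenever } a'/a,\ R'/R\in[1/2,2].
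\end{equation}
Let $C_\eta\in[0,\infty]$ be the best constant in
\[
\int_\Gamma f^2\,|v\cdot n|\,\eta(|v\cdot n|,|v|)\dd\mu\dd S\le C_\eta\norm{f}_{\cX_\mu(\Omega)}^2,\qquad f\in\cD,
\]
and set
\[
S_\eta:=\sup\left\{\frac{\eta(|v\cdot n(x)|,|v|)}{W_\Omega(x,v)}:(x,v)\in\Gamma_-,\ |v|\in\cS\right\}.
\]

\begin{theorem}[Optimality of the weight]\label{thm:optimal}
For every bounded Lipschitz domain, each of the four models, and every admissible $\eta$,
\[
C_\eta\le C S_\eta,\qquad S_\eta\le C(1+C_\eta),
\]
where $C$ depends only on $\Omega$ and $\Lambda$.
\end{theorem}

\begin{corollary}[Growth in the support radius]\label{cor:L}
Let $\Omega$ be a bounded Lipschitz domain satisfying $(\mathrm I_1)$. For $L\ge1$, the best constant in the bounded-support $\omega_p$-trace estimate is comparable to $L^{\max\{2-p,0\}}$ for Gaussian measure and to $L^2$ for Lebesgue measure. The comparison constants depend only on $\Omega$ and $p$.
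\end{corollary}

\begin{remark}[Exit-time weights]\label{rem:cessenat}
Let $t_\Omega(x,v)$ be the first positive time at which $x\mp sv\notin\Omega$, for $(x,v)\in\Gamma_\pm$. Then $W_\Omega\ge\min\{1,t_\Omega\}$. Hence Cessenat's weight $|v\cdot n|\min\{1,t_\Omega\}$, classically available when $Tf\in\Lp^2$, remains valid on every bounded Lipschitz domain when $Tf$ is only $\Hs^{-1}_\mu$-valued.
\end{remark}

\begin{remark}[Convex domains]
For a bounded convex domain, \eqref{eq:I} is equivalent to $\Cs^{1,\alpha}$ regularity (Lemma~\ref{lem:convex}). The counterexample domains of \cite{NV} are therefore typical: for bounded velocities, the $\omega_p$-trace estimate fails on \emph{every} bounded convex domain that is not $\Cs^{1,1/(p+1)}$. On a convex polytope it fails for all $p$.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:optimal} concerns admissible weights. We do not claim that $W_\Omega$ is maximal among all measurable weights, and we do not describe the range of the trace operator. Dimension one is treated in \cite[Section~8]{NV}.
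\end{remark}

\subsection{The weight as its own multiplier}

Consider a Lipschitz epigraph with Lebesgue velocities, and let $\tau$ be the forward exit time. Formula \eqref{eq:W} makes sense at interior points too, and defines a function $W$ that vanishes on $\Gamma_+$. Since $W$ is an infimum along the ray, its derivatives are bounded without reference to the normal:
\[
-TW\le 3W/\tau,\qquad |\nabla_vW|^2\le 4W/\tau .
\]
Green's identity with multiplier $W$ thus reduces the trace estimate to a Hardy inequality with weight $W/\tau$.

We prove this inequality separately on each vertical line, for fixed velocity. If the characteristics from that line stay in the domain for a time $s$, then $f$ changes over a vertical distance $H\ge s^{3/2}$ by at most $H/s$ times a maximal function. The heights from which the characteristics survive for times $4^j$ divide the line into disjoint intervals. After a suitable adjustment of these intervals, the contribution of each is at most $3/4$ of that of the next, up to square-summable errors.

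\subsection{The source of failure}

If a ray enters the domain transversally and later penetrates the complement, then the boundary has a hollow at some smaller dyadic scale. A thin tube of characteristics crosses this hollow and has both ends outside the domain. Its smoothed indicator has no transport derivative, and comparing its flux with its energy gives Theorem~\ref{thm:optimal}. Only hollows produce such tubes, which is why the resulting condition is one-sided.

\subsection{Previous literature}

\subsubsection*{Smooth boundaries}
The one-dimensional natural trace estimate goes back to Baouendi and Grisvard \cite{BG}. Silvestre proved a local $\omega_2$ estimate on $\Cs^{1,1}$ domains \cite[Proposition~4.3]{Sil}. The closest work is \cite{NV}, whose Section~1.7 surveys the history of the problem. For $d\ge2$, Theorem~\ref{thm:class} contains parts (ii)--(v) of \cite[Theorem~1.1]{NV}. Corollary~\ref{cor:L} improves the lower bounds $L^{(2-p)/2}$ and $L$ of \cite[Remark~6.14]{NV} and supplies matching upper bounds.

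\subsubsection*{Non-smooth boundaries}
Cessenat's theorem \cite{Ces} assumes that $Tf$ is a function. In the spherical model, Egger and Schlottbom \cite[Theorem~1]{ES} obtained his weight for $\Hs^{-1}$-valued $Tf$, with an explicit constant, on $\rho$-convex domains, that is, intersections of balls of a fixed radius. They also announced weighted estimates for polyhedra in dimensions two and three. Remark~\ref{rem:cessenat} extends their estimate, without the explicit constant, to all bounded Lipschitz domains. They ask in \cite[Remark~2.3]{ES} whether the $\omega_p$ estimates remain valid on $\rho$-convex or other non-smooth domains. Theorem~\ref{thm:class} settles this within the Lipschitz class.

\subsubsection*{Methods}
The scheme of a Hardy inequality followed by a multiplier identity is taken from \cite{NV}, as are packets that are constant along characteristics, the use of an enclosing ball, and radial thickening. The exit time itself serves as a multiplier in \cite{ES}. Lemma~\ref{lem:increment} combines H\"ormander's commutator \cite{Hor} with kinetic mollification, for which see \cite{DMNZ,Nie}, to obtain a pointwise inequality in the manner of Haj\l asz \cite{Haj}. The renormalisation in Section~\ref{sec:green} follows Mischler \cite{Mis}. The new ingredients are the weight \eqref{eq:W}, its Hardy inequality, and the proof of its optimality.

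\subsection{Outline and conventions}

Section~\ref{sec:epi} treats Lipschitz epigraphs, and Section~\ref{sec:global} deduces Theorem~\ref{thm:universal}. Section~\ref{sec:packets} proves Theorem~\ref{thm:optimal}. Section~\ref{sec:geometry} turns these results into Theorem~\ref{thm:class} and Corollary~\ref{cor:L}. Section~\ref{sec:green} gives trace operators and Green's formula, using a density statement proved in the appendix.

By compactness there are $A\ge1$ and $0<r_0\le1$ with the following property. For each $x_0\in\partial\Omega$ there is, after a rotation, an $A$-Lipschitz function $h(x)=x_d-\Phi(x')$ on $\R^d$ such that $\Omega$ and $\{h>0\}$ agree in $B(x_0,4r_0)$. We call $h$ a \emph{chart} at $x_0$. Rotations act on $x$ and $v$ together and preserve all norms. In a chart,
\begin{equation}\label{eq:chart}
\dist(y,\Omega)=\dist(y,\{h>0\})\quad\text{if }|y-x|\le r_0\text{ for some }x\in\partial\Omega\cap B(x_0,r_0).
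\end{equation}

\section{The trace estimate on a Lipschitz epigraph}\label{sec:epi}

In this section $\mu$ is Lebesgue measure on $\R^d$, the function $h(x)=x_d-\Phi(x')$ is $A$-Lipschitz, and constants depend only on $d$ and $A$. Put $\cO=\{h>0\}$ and $\delta(x)=\dist(x,\cO)$, so that
\begin{equation}\label{eq:delta}
\delta\le\max\{-h,0\}\le A\delta .
\end{equation}
The sets $\Gamma_\pm$ now refer to $\cO$. On $\overline\cO\times\R^d$ define
\[
\tau(x,v):=\inf\{s>0:h(x+sv)<0\},\qquad
w_s(x,v):=\min\Big\{1,\ s+\frac{s^3}{\delta(x+sv)^2}\Big\},
\]
and $W:=\inf_{s>0}w_s$. The functions $\tau$ and $W$ are upper semicontinuous and nondecreasing in $x_d$. Moreover, $w_s=1$ unless $\tau<s<1$.

\begin{theorem}[Epigraph estimate]\label{thm:epi}
Every $f\in\Cs_c^\infty(\R^d\times\R^d)$ satisfies
\[
\int_{\Gamma_-}f^2\,|v\cdot n|\,W\dd v\dd S\le C\norm{f}_{\cX_\mu(\cO)}^2 .
\]
\end{theorem}

On a half-space $W=1$ on $\Gamma_-$, and this is the Lebesgue case of \cite[Theorem~2.1]{NV}. We fix $f$ for the rest of the section.

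\subsection{Vertical increments}

\begin{lemma}\label{lem:increment}
There is a measurable $m\colon\R^{2d}\to[0,\infty]$ with $\norm{m}_{\Lp^2}\le C\norm{f}_{\cX_\mu(\cO)}$ and the following property. If $x\in\cO$, $H>0$, and $0<s\le\min\{1,\tau(x,v)\}$, then
\begin{equation}\label{eq:increment}
\begin{split}
|f(x+He_d,v)-f(x,v)|\le{}& s^{1/2}\big(m(x,v)+m(x+He_d,v)\big)\\
&+\frac1s\int_0^Hm(x+re_d,v)\dd r .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $g=(1-\Delta_v)^{-1}Tf$ and $E=\one_\cO(|\nabla_vf|+|g|+|\nabla_vg|)$. Then $g$ is smooth and $\norm{E}_{\Lp^2}\le C\norm{f}_{\cX_\mu(\cO)}$. Let $M_x$ and $M_v$ be the Hardy--Littlewood maximal operators in $x$ and in $v$, and let
\[
M_Tu(x,v):=\sup_{s>0}\int_0^1|u(x+stv,v)|\dd t .
\]
For fixed $v$ this is a one-dimensional maximal operator. All three operators are therefore bounded on $\Lp^2(\R^{2d})$. We shall take $m$ to be a constant multiple of $m_0:=M_vM_TM_xE$.

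On $Q:=(0,1)\times B(e_d,1/A)\times B_1$ define
\[
\Pi_s(t,\xi,\nu):=(x+stv+s^{3/2}\xi,\ v+s^{1/2}\nu),\qquad F_s:=f\circ \Pi_s .
\]
Since $s\le\tau(x,v)$, we have $h(x+stv)\ge0$, and hence $\Pi_s(Q)\subset\cO\times\R^d$. With $\bar v=v+s^{1/2}\nu$, the position variable equals $x+st\bar v+s^{3/2}(\xi-t\nu)$, where $|\xi-t\nu|<3$. Integrating in $\xi$, then in $t$, and then in $\nu$ gives
\begin{equation}\label{eq:max}
\int_QE\circ \Pi_s\le Cm_0(x,v).
\end{equation}

Put $Z=\partial_t+\nu\cdot\nabla_\xi$. The chain rule and $Tf=g-\Delta_vg$ give
\[
\nabla_\nu F_s=s^{1/2}(\nabla_vf)\circ \Pi_s,\qquad
ZF_s=s\,g\circ \Pi_s-s^{1/2}\Div_\nu\big((\nabla_vg)\circ \Pi_s\big).
\]
By integration by parts, \eqref{eq:max}, and $s\le1$, every $\psi\in\Cs_c^\infty(Q)$ satisfies
\begin{equation}\label{eq:test}
\left|\int_QF_s\,\partial\psi\right|\le C_\psi s^{1/2}m_0(x,v)
\end{equation}
for $\partial=Z$ and for $\partial=\partial_{\nu_i}$. The identities
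\[
\partial_{\xi_i}\psi=\partial_{\nu_i}(Z\psi)-Z(\partial_{\nu_i}\psi),\qquad
\partial_t\psi=Z\psi-\Div_\xi(\nu\psi)
\]
extend \eqref{eq:test} to $\partial=\partial_{\xi_i}$ and then to $\partial=\partial_t$.

Fix $\psi\in\Cs_c^\infty(Q)$ with integral one, and set $f_s(x,v):=\int_Q\psi F_s$. We have
\[
s\,\partial_sF_s=\big(t\partial_t+\tfrac32\xi\cdot\nabla_\xi+\tfrac12\nu\cdot\nabla_\nu\big)F_s,\qquad
s^{3/2}\partial_{x_d}F_s=\partial_{\xi_d}F_s .
\]
Moving these derivatives onto $\psi$ and using \eqref{eq:test}, we obtain
\[
|\partial_sf_s|\le Cs^{-1/2}m_0,\qquad |\partial_{x_d}f_s|\le Cs^{-1}m_0\qquad\text{for }0<s\le\min\{1,\tau\}.
\]
Since $f_s\to f$ as $s\downarrow0$, the first bound gives $|f_s-f|\le Cs^{1/2}m_0$. Both bounds hold on the whole segment from $x$ to $x+He_d$, because $\tau$ is nondecreasing in $x_d$. This proves \eqref{eq:increment}.
\end{proof}

\subsection{The Hardy inequality}

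\begin{proposition}[Kinetic Hardy inequality]\label{prop:hardy}
One has
\[
\int_\cO\int_{\R^d}\frac W\tau\,f^2\dd v\dd x\le C\norm{f}_{\cX_\mu(\cO)}^2 .
\]
\end{proposition}

\begin{proof}
Fix $z\in\R^{d-1}$ and $v=(v',v_d)$, and put $\phi(s):=\Phi(z+sv')-sv_d$. Then $h((z,y)+sv)=y-\phi(s)$. We regard $f$, $m$, $\tau$, and $W$ as functions of $y\in I:=(\phi(0),\infty)$. By Lemma~\ref{lem:increment} and Fubini's theorem, it suffices to prove
\begin{equation}\label{eq:fibre}
\int_I\frac W\tau f^2\dd y\le C\int_I(f^2+m^2)\dd y
\end{equation}
whenever the right-hand side is finite.

\emph{Step 1: a family of disjoint intervals.} For integers $j\le0$, set
\[
s_j:=4^j,\qquad P_j:=\max_{[0,s_j]}\phi+s_j^{3/2}.
\]
Thus $\tau(y)\ge s_j$ for $y\ge P_j$. Put $H_0:=1$ and, for $j\le-1$,
\[
\Delta_j:=\min\{P_{j+1}-P_j,\ s_j\},\qquad H_j:=\frac{\Delta_j+H_{j+1}}9 .
\]
Since $\Delta_j\ge s_j^{3/2}$, we have
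\begin{equation}\label{eq:H}
s_j^{3/2}\le 9H_j\quad(j\le0),\qquad H_{j+1}\le9H_j\quad(j\le-1).
\end{equation}
Define $Y_j:=P_j+H_j$ and $J_j:=[Y_j,Y_j+8H_j)\subset I$. For $j\le-1$,
\[
Y_{j+1}-Y_j\ge\Delta_j+H_{j+1}-H_j=8H_j,
\]
so the intervals $J_j$ are disjoint. Call $j$ \emph{thin} if $H_j<s_j/9$. In that case $j\le-1$ and $\Delta_j<s_j$. Equality then holds in the last display, and $J_j=[Y_j,Y_{j+1})$.

\emph{Step 2: contraction.} Let $a_j:=(s_j/H_j)\norm{f}_{\Lp^2(J_j)}$. If $j$ is not thin, then $a_j\le9\norm{f}_{\Lp^2(J_j)}$. If $j$ is thin, then $J_j\cup J_{j+1}$ is an interval of length at most $80H_j$. For $y\in J_j$ and $y'\in J_{j+1}$, estimate \eqref{eq:increment} gives
\[
|f(y)|\le|f(y')|+s_j^{1/2}\big(m(y)+m(y')\big)+\frac1{s_j}\int_{J_j\cup J_{j+1}}m .
\]
Take the root mean square over $(y,y')$ and multiply by $s_j|J_j|^{1/2}/H_j$. This yields
\[
a_j\le\frac14\Big(\frac{H_{j+1}}{H_j}\Big)^{1/2}a_{j+1}
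+C\Big(\frac{s_j^{3/2}}{H_j}+\frac{s_j^{3/2}}{(H_jH_{j+1})^{1/2}}+1\Big)\norm{m}_{\Lp^2(J_j\cup J_{j+1})}.
\]
By \eqref{eq:H}, the first coefficient is at most $3/4$ and the second is bounded. Setting $a_1=0$, we have in both cases
\[
a_j\le\tfrac34a_{j+1}+b_j,\qquad\text{with}\quad\sum_{j\le0}b_j^2\le C\int_I(f^2+m^2).
\]
Hence $a_j\le\sum_{i=j}^0(3/4)^{i-j}b_i$, and Young's inequality bounds $\sum a_j^2$. Consequently,
\begin{equation}\label{eq:U}
U:=|f|\Big(1+\sum_{j\le0}\frac{s_j}{H_j}\one_{J_j}\Big)\qquad\text{satisfies}\qquad\int_IU^2\le C\int_I(f^2+m^2).
\end{equation}

\emph{Step 3: comparison with $W/\tau$.} Points where $\tau\ge W/8$ contribute at most $8\int_If^2$ to \eqref{eq:fibre}. Fix $y\in I$ such that $\tau=\tau(y)$ and $W=W(y)$ satisfy $\tau<W/8$. Then $\tau>0$ and $\phi(\tau)=y$. Put
\[
K:=W^{-1/2}\ge1,\qquad\theta:=K\tau^{1/2},\qquad H:=K\tau^{3/2}=\theta\tau .
\]
If $0<s\le W/2$, the definition of $W$ gives $\delta((z,y)+sv)^2\le2s^3/W$. By \eqref{eq:delta}, it follows that
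\begin{equation}\label{eq:P}
P_i\le y+CKs_i^{3/2}\qquad\text{whenever }s_i\le W/2 .
\end{equation}
Choose $l$ with $s_{l-1}<\tau\le s_l$. Then $s_l<W/2$, and $P_i\ge y$ for $i\ge l$. We claim that
\[
\Delta_i\le CKs_i^{3/2}\qquad\text{for }l\le i\le-1 .
\]
If $s_{i+1}\le W/2$, this follows from $\Delta_i\le P_{i+1}-y$ and \eqref{eq:P}. Otherwise $s_i>W/8$, and $\Delta_i\le s_i\le\sqrt8Ks_i^{3/2}$. As $H_0\le Ks_0^{3/2}$ as well, the recursion gives
\[
H_l=\sum_{i=l}^{-1}9^{l-i-1}\Delta_i+9^{l}H_0\le CKs_l^{3/2}\sum_{i\ge l}\Big(\frac89\Big)^{i-l}\le CH .
\]
Together with \eqref{eq:P}, this shows that $Y_l\le y+C_1H$ for some $C_1=C_1(A)$.

Let $y'\in[y+C_1H,y+2C_1H]$, and let $j\in\{l,\dots,0\}$ be the largest index with $Y_j\le y'$. Then $H_j=Y_j-P_j\le y'-y\le2C_1H$ and $s_j\ge\tau$, so $H_j/s_j\le2C_1\theta$. If $j$ is thin, then $y'\in J_j$. If it is not, then $1\le9H_j/s_j$. In either case,
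\[
|f(y')|\le9\,\frac{H_j}{s_j}\,U(y')\le C\theta\,U(y').
\]
Now apply \eqref{eq:increment} between $y$ and $y'$ with $s=\tau$, and average over $y'$. Since $\tau^{1/2}\le\theta=H/\tau$, we obtain
\[
\Big(\frac W\tau\Big)^{1/2}|f(y)|=\frac{|f(y)|}\theta\le C\big(m(y)+M(\one_Im)(y)+M(\one_IU)(y)\big),
\]
where $M$ is the one-dimensional maximal operator. Its $\Lp^2$-boundedness and \eqref{eq:U} prove \eqref{eq:fibre}.
\end{proof}

\subsection{The multiplier argument}

\begin{lemma}\label{lem:multiplier}
For each $\varepsilon>0$, the function $W$ is Lipschitz on bounded subsets of $\{h\ge\varepsilon\}\times\R^d$. Almost everywhere in $\cO\times\R^d$,
\[
-TW\le3W/\tau,\qquad|\nabla_vW|^2\le4W/\tau .
\]
\end{lemma}

\begin{proof}
On such a subset $\tau\ge s_*$ for some $s_*\in(0,1)$, so $W=\min_{s_*\le s\le1}w_s$. Write $w_s=\Theta_s(\delta(x+sv))$, where $\Theta_s(r)=\min\{1,s+s^3r^{-2}\}$. Wherever $\Theta_s<1$,
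\begin{equation}\label{eq:Theta}
|\Theta_s'(r)|=2s^3r^{-3}\le2s^{-3/2}\Theta_s(r)^{3/2}.
\end{equation}
The functions $w_s$ with $s_*\le s\le1$ are therefore uniformly Lipschitz, and so is their minimum.

Let $(x,v)$ be a point at which $W$ is differentiable. If $W(x,v)=1$, then $W$ has a maximum there and its derivatives vanish. Otherwise $W(x,v)=w_s(x,v)$ for some $s>\tau(x,v)$, while $W\le w_s$ everywhere. Since $v\mapsto\delta(x+sv)$ is $s$-Lipschitz, \eqref{eq:Theta} gives $|\nabla_vW|\le2s^{-1/2}W^{3/2}$ at this point. Also, for small $t>0$,
\[
W(x-tv,v)\le w_{s+t}(x-tv,v)\le(1+t/s)^3W(x,v).
\]
Hence $-TW\le3W/s$. Both claims follow from $s>\tau$ and $W\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
Apply the divergence theorem to $vWf^2$ on $\cO_\varepsilon:=\cO+\varepsilon e_d$. By Lemma~\ref{lem:multiplier} and Proposition~\ref{prop:hardy},
\begin{align*}
-\int_{\partial\cO}\int_{\R^d}&(Wf^2)(x+\varepsilon e_d,v)\,v\cdot n\dd v\dd S
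=-\int_{\cO_\varepsilon}\int_{\R^d}\big(f^2\,TW+2Wf\,Tf\big)\dd v\dd x\\
&\le3\int_\cO\int_{\R^d}\frac W\tau f^2\dd v\dd x+2\norm{Tf}_{\Lp^2(\cO;\Hs^{-1})}\norm{Wf}_{\Lp^2(\cO_\varepsilon;\Hs^1)}\\
&\le C\norm{f}_{\cX_\mu(\cO)}^2 .
\end{align*}
Each $w_s$ is continuous and nondecreasing in $x_d$. Exchanging two infima therefore shows that $W(x+\varepsilon e_d,v)\downarrow W(x,v)$ as $\varepsilon\downarrow0$, and dominated convergence applies on the left. For $(x,v)\in\Gamma_+$ we have $\delta(x+sv)\ge c(x,v)s$ for small $s$, with $c(x,v)>0$, so $W(x,v)=0$. Only the integral over $\Gamma_-$ remains.
\end{proof}

\section{Bounded Lipschitz domains: the four velocity models}\label{sec:global}

\subsection{Scaling and the Gaussian measure}

For a number $\lambda>0$, put $\norm{u}_{1,\lambda}^2=\int(|\nabla u|^2+\lambda^2u^2)\dd v$, and let $\norm{\cdot}_{-1,\lambda}$ be the dual norm.

\begin{lemma}\label{lem:scaled}
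In the setting of Theorem~\ref{thm:epi}, for all $\lambda,\kappa>0$,
\begin{multline*}
\int_{\Gamma_-}f^2|v\cdot n|\min\Big\{\kappa,\ \inf_{s>0}\Big(\lambda^2s+\frac{s^3}{\delta(x+sv)^2}\Big)\Big\}\dd v\dd S\\
\le C(d,A)\int_\cO\big(\norm{f}_{1,\lambda}^2+\kappa^2\norm{Tf}_{-1,\lambda}^2\big)\dd x .
\end{multline*}
\end{lemma}

\begin{proof}
Put $b=\kappa\lambda^{-3}$ and apply Theorem~\ref{thm:epi} to $f(bx,v/\lambda)$ on $b^{-1}\cO$, which is an epigraph with the same constant $A$. Replacing $s$ by $s/(b\lambda)$ shows that its weight $W$ is $\kappa^{-1}$ times the displayed minimum. After changing variables, the three resulting terms are the displayed ones multiplied by $b^{-d}\lambda^{d-2}$.
\end{proof}

In the Euclidean models, write $\dd\mu=\varrho\dd v$ and $\tilde u=\varrho^{1/2}u$. For Gaussian measure, integration by parts gives
\[
\int|\nabla u|^2\dd\mu=\int\Big(|\nabla\tilde u|^2+\Big(\frac{|v|^2}4-\frac d2\Big)\tilde u^2\Big)\dd v .
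\]
For both measures we therefore have
\begin{equation}\label{eq:ground}
\norm{u}_{\Hs^1_\mu}^2\asymp_d\int\big(|\nabla\tilde u|^2+\lambda(|v|)^2\tilde u^2\big)\dd v .
\end{equation}
The map $u\mapsto\tilde u$ commutes with $T$ and turns the $\Lp^2(\mu)$ pairing into the Lebesgue pairing.

\subsection{Localisation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The reflection $v\mapsto-v$ preserves the norms, so we need only consider $\Gamma_-$. The bounded-support estimate is a special case of the unrestricted one.

\emph{The unrestricted models.} Take a smooth dyadic partition $\sum_R\chi_R(v)^2=1$, indexed by $R\in\{1,2,4,\dots\}$, with bounded overlap, $|\nabla\chi_R|\le C$, and $\langle v\rangle\asymp R$ on $\supp\chi_R$. Put
\[
f_R:=\chi_R\tilde f,\qquad\lambda_R:=\lambda(R),\qquad\kappa_R:=\min\{1,\lambda_R^2/R\}.
\]
We have
\begin{equation}\label{eq:dyadic}
\sum_R\int_\Omega\big(\norm{f_R}_{1,\lambda_R}^2+\norm{Tf_R}_{-1,\lambda_R}^2\big)\dd x\le C\norm{f}_{\cX_\mu(\Omega)}^2 .
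\end{equation}
For the first term this follows from \eqref{eq:ground}. For the second it follows by duality, since the right-hand side of \eqref{eq:ground} with $\tilde u=\sum\chi_R\varphi_R$ is at most $C\sum\norm{\varphi_R}_{1,\lambda_R}^2$.

Choose finitely many points $x_i\in\partial\Omega$ and cut-offs $\zeta_i\in\Cs_c^\infty(B(x_i,r_0))$ with $\sum\zeta_i^2\ge1$ on $\partial\Omega$. Apply Lemma~\ref{lem:scaled} to $\zeta_if_R$ in the chart at $x_i$, with parameters $\lambda_R$ and $\kappa_R$. The derivative of the cut-off is harmless, because
\[
\kappa_R\norm{(v\cdot\nabla\zeta_i)f_R}_{-1,\lambda_R}\le C\frac{\kappa_RR}{\lambda_R}\norm{f_R}_{\Lp^2_v}\le C\lambda_R\norm{f_R}_{\Lp^2_v}.
\]
The right-hand sides are thus summable by \eqref{eq:dyadic}.

It remains to compare the weights on the support of $\zeta_if_R$. If $s|v|\le r_0$, the two distance functions agree at $x+sv$ by \eqref{eq:chart}. If $s|v|>r_0$, then $\lambda_R^2s\gtrsim\kappa_R$. The weight in Lemma~\ref{lem:scaled} is therefore bounded below by a constant times $\min\{\kappa_R,W_\Omega\}$. Finally, $W_\Omega\lesssim\kappa_R$. This is trivial for Gaussian measure, where $\kappa_R=1$, and for $|v|\le1$. For Lebesgue measure and $|v|>1$, take $s=(1+\diam\Omega)/|v|$ in \eqref{eq:W} to get $W_\Omega\lesssim1/|v|$. Summing over $i$ and $R$ completes the proof in these models.

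\emph{The spherical model.} As in \cite[Lemma~6.15]{NV}, fix a nonzero $\vartheta\in\Cs_c^\infty(1/2,2)$ and put $F(x,ru)=\vartheta(r)f(x,u)$ for $|u|=1$. Polar coordinates bound $F$ in $\Lp^2(\Omega;\Hs^1(\R^d))$. They also bound $TF=r\vartheta(r)Tf$ in $\Lp^2(\Omega;\Hs^{-1}(\R^d))$, since
\[
\varphi\longmapsto\int_0^\infty\vartheta(r)r^d\varphi(r\,\cdot)\dd r
\]
is continuous from $\Hs^1(\R^d)$ to $\Hs^1(\Sph^{d-1})$. As $W_\Omega(x,ru)\ge W_\Omega(x,u)/8$ for $r<2$, the Lebesgue estimate for $F$ gives the spherical estimate for $f$.
\end{proof}

\section{Packets in a hollow: optimality of the weight}\label{sec:packets}

In this section and the next, $\eta$ is admissible, and implicit constants may depend on $\Omega$ and $\Lambda$. We fix a nonzero $\vartheta\in\Cs_c^\infty(1/2,1)$.

\subsection{The packet}

\begin{lemma}\label{lem:packet}
Let $h$ be a chart at $x_0$. Suppose that $|e|=1$, that $\ell,H>0$, and that
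\[
B(x_1,2\ell)\subset B(x_0,4r_0),\qquad h(x_1)=H,\qquad h(x_1\pm\ell e)=-H .
\]
Then, for every $R\in\cS$ and with $a:=RH/\ell$,
\[
\eta(a,R)\lesssim C_\eta\,\frac\ell R\big(\lambda(R)^2+a^{-2}\big).
\]
\end{lemma}

\begin{proof}
Put $\rho=H/(4A)$ and $\theta=\rho/\ell$. Since $2H\le A\ell$, we have $\theta\le1/8$. Write $x=x_1+te+\zeta$ with $\zeta\perp e$. For $u\in\Sph^{d-1}$ with $u\cdot e>0$, write $u/(u\cdot e)=e+\xi$. Take a smooth cut-off $\chi$ on $e^\perp$, supported in the unit ball and equal to one for $|\xi|\le1/2$. Define
\[
g(x,u):=\chi\Big(\frac\xi\theta\Big)\,\chi\Big(\frac{\zeta-t\xi}\rho\Big)\qquad\text{if }|t|<\ell,\ u\cdot e>0,
\]
and $g=0$ otherwise. Its spatial support lies in the cylinder $\{|t|\le\ell,\ |\zeta|\le2\rho\}$, which is contained in $B(x_1,2\ell)$. On the two end discs $h\le-H/2$, so these do not meet $\overline\Omega$. Hence $g$ agrees on $\overline\Omega\times\Sph^{d-1}$ with a smooth function. In $\Omega$ we have
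\[
u\cdot\nabla_xg=0,\qquad|g|+\theta|\nabla_ug|\lesssim1,
\]
and the support of $g$ has measure at most $C\ell(\rho\theta)^{d-1}$.

Fix $u$ with $|\xi|\le\theta/2$, and let $E_u:=\{x\in\partial\Omega:g(x,u)=1\}$. For $\zeta_0\perp e$ with $|\zeta_0|\le\rho/2$, the line $t\mapsto x_1+\zeta_0+t(e+\xi)$ is in $\Omega$ at $t=0$ and outside $\overline\Omega$ at $t=\ell$. It therefore meets $E_u$. The area formula for the projection along $u$ gives
\[
\int_{E_u}|u\cdot n|\dd S\gtrsim\rho^{d-1}.
\]
On the other hand, the cylinder is covered by $C/\theta$ balls of radius $\rho$, so the surface measure of $E_u$ is at most $C\rho^{d-1}/\theta$. For a small constant $c>0$, the part of $E_u$ where $|u\cdot n|\ge c\theta$ thus carries at least half of the last integral. Since $R\theta=a/(4A)$, admissibility yields
\begin{equation}\label{eq:flux}
\int_{E_u}|u\cdot n|\,\eta(r|u\cdot n|,r)\dd S\gtrsim\rho^{d-1}\eta(a,R)\qquad\text{for }R/2\le r\le R .
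\end{equation}
The directions $u$ under consideration have measure comparable to $\theta^{d-1}$.

In the Euclidean models, test with $f=\varrho(v)^{-1/2}\vartheta(|v|/R)\,g(x,v/|v|)\in\cD$. Then $Tf=0$, and \eqref{eq:ground} and \eqref{eq:flux} give
\[
R^{d+1}(\rho\theta)^{d-1}\eta(a,R)\lesssim C_\eta R^d\,\ell(\rho\theta)^{d-1}\big(\lambda(R)^2+(R\theta)^{-2}\big).
\]
In the spherical model, $f=g$ gives the same inequality with $R=1$.
\end{proof}

\subsection{Locating a hollow}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The bound $C_\eta\lesssim S_\eta$ follows from Theorem~\ref{thm:universal}. For the converse, let $(x,v)\in\Gamma_-$ with $R=|v|\in\cS$, and put $a=|v\cdot n(x)|$ and $\lambda=\lambda(R)$. Since $\eta\le1$, it suffices to show that
\begin{equation}\label{eq:goal}
\eta(a,R)\lesssim(1+C_\eta)\big(\lambda^2s+s^3/D^2\big)\qquad\text{whenever }D:=\dist(x+sv,\Omega)>0 .
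\end{equation}
Put $r_1=r_0/A^2$.

\emph{Step 1: the case $sR\ge r_1$.} If $R\le1$ or $\mu$ is Gaussian, then $\lambda^2s\ge r_1$ and \eqref{eq:goal} is trivial. Otherwise $\mu$ is Lebesgue measure and $R>1$. Testing with $f=\vartheta(|v|/R)$ gives $R^{d+1}\eta(R,R)\lesssim C_\eta R^d$. Hence $\eta(a,R)\le\eta(R,R)\lesssim C_\eta s$.

\emph{Step 2: the case $sR<r_1$.} Take a chart $h$ at $x$ and consider the secant slope $\sigma(t):=h(x+tv)/t$. As $t\downarrow0$ it tends to $|\nabla h(x)|\,a\ge a$. By \eqref{eq:chart} and \eqref{eq:delta}, $\sigma(s)\le-D/s$. Therefore
\[
b:=a+\frac Ds\le\sum_{j\ge1}\big(\sigma(2^{-j}s)-\sigma(2^{1-j}s)\big).
\]
Define $\varepsilon>0$ by $(4\Lambda)^\varepsilon=2$. Since $\sum_{j\ge1}2^{-\varepsilon j}=(2^\varepsilon-1)^{-1}$, there is $j\ge1$ such that, with $t=2^{-j}s$,
\begin{equation}\label{eq:beta}
\beta:=\sigma(t)-\sigma(2t)\ge(2^\varepsilon-1)2^{-\varepsilon j}b .
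\end{equation}

Tilt the ray by setting $\bar v:=v-\sigma(2t)e_d$, so that $|\bar v|\le2AR$. The function $r\mapsto h(x+r\bar v)$ vanishes at $0$ and $2t$, and equals $t\beta>0$ at $t$. In particular $\bar v\ne0$. Put
\[
H:=t\beta/2,\qquad\ell:=t|\bar v|,\qquad e:=\bar v/|\bar v|,\qquad x_1:=x+t\bar v-He_d .
\]
Then $h(x_1)=H$ and $h(x_1\pm\ell e)=-H$. Moreover, $\ell\le Ar_1$ and $2H\le A\ell$, so $B(x_1,2\ell)\subset B(x,4r_0)$. Since $RH/\ell\ge\beta/(4A)$ and $\ell/R\le2At$, Lemma~\ref{lem:packet} and admissibility give
\[
\eta(\beta,R)\lesssim C_\eta\,t\,(\lambda^2+\beta^{-2}).
\]
By \eqref{eq:beta} and \eqref{eq:doubling},
\[
\eta(a,R)\le\eta(b,R)\lesssim\Lambda^{\varepsilon j}\eta(\beta,R)\lesssim C_\eta(4\Lambda)^{\varepsilon j}2^{-j}s\,(\lambda^2+b^{-2})=C_\eta\, s\,(\lambda^2+b^{-2}).
\]
As $b\ge D/s$, this proves \eqref{eq:goal}.
\end{proof}

\section{The geometric classification}\label{sec:geometry}

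\subsection{Chords and angles}

For $0<\theta\le1$, define
\[
\Psi(\theta):=\sup_{R\in\cS}\frac{R\,\eta(R\theta,R)}{\lambda(R)^2+(R\theta)^{-2}}\in(0,\infty].
\]
This function is nondecreasing and satisfies $\Psi(\theta)\le4\Lambda\Psi(\theta/2)$. Part (c) below says that a trace estimate forces chords of inclination $\theta$ to have length at least a constant times $\Psi(\theta)$.

\begin{proposition}\label{prop:chords}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\Omega$ satisfies \eqref{eq:I}, then $C_\eta\lesssim1+\sup_{0<\theta\le1}\theta^{-1/\alpha}\Psi(\theta)$, with a constant that also depends on $\alpha$ and $C_0$.
\item For all $0<\theta\le1$, one has $\Psi(\theta)\lesssim(1+C_\eta)\theta$.
\item If $x\in\Sigma$, $y\notin\Omega$, and $(x-y)\cdot n(x)=\theta|x-y|>0$, then $\Psi(\theta)\lesssim(1+C_\eta)|x-y|$.
\end{enumerate}
\end{proposition}

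\begin{proof}
(a) Let $(x,v)\in\Gamma_-$, where \eqref{eq:I} holds at $x$ and $R=|v|\in\cS$. Put $a=|v\cdot n(x)|$. Suppose that $D=\dist(x+sv,\Omega)>0$, and set $\ell=sR\ge D$. The point $y=x+sv-\frac D2n(x)$ lies outside $\Omega$, so
\[
as+D/2\le C_0(3\ell/2)^{1+\alpha}.
\]
Thus $\theta:=\max\{a/R,D/\ell\}\le1$ satisfies $\theta^{1/\alpha}\lesssim\ell$. Consequently,
\[
\eta(a,R)\le\eta(R\theta,R)\le\frac{\Psi(\theta)}R\big(\lambda(R)^2+(R\theta)^{-2}\big)
\lesssim\frac{\Psi(\theta)}{\theta^{1/\alpha}}\Big(\lambda(R)^2s+\frac{s^3}{D^2}\Big).
\]
Take the infimum over $s$, use $\eta\le1$, and apply Theorem~\ref{thm:universal}.

For (b) and (c) we use the following observation. If $x\in\Sigma$, $y\in\R^d$, $\ell=|x-y|>0$, and $0<\theta\le1$, then
\begin{equation}\label{eq:obs}
\min\{(x-y)\cdot n(x),\ \dist(y,\Omega)\}\ge\theta\ell\quad\Longrightarrow\quad\Psi(\theta)\lesssim(1+C_\eta)\ell .
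\end{equation}
Indeed, for $R\in\cS$ take $v=R(y-x)/\ell$ and $s=\ell/R$ in \eqref{eq:W}. This gives
\[
\eta(R\theta,R)\le S_\eta W_\Omega(x,v)\le S_\eta\frac\ell R\big(\lambda(R)^2+(R\theta)^{-2}\big),
\]
and Theorem~\ref{thm:optimal} applies.

(b) Let $r_*=\max_{\overline\Omega}|x|$. Since $\Sigma$ is dense in $\partial\Omega$, there is $x\in\Sigma$ with $|x|^2\ge r_*^2-\theta^2$. As $d\ge2$, there is a unit vector $e\perp n(x)$ with $e\cdot x\ge0$. Put $t=(2r_*+2)\theta$ and $y=x+t(e-\theta n(x))$. Then
\[
|y|^2\ge r_*^2-\theta^2-2t\theta r_*+t^2\ge r_*^2+3\theta^2 .
\]
Hence $\dist(y,\Omega)\gtrsim\theta^2$, while $(x-y)\cdot n(x)=t\theta$ and $|x-y|\asymp\theta$. Apply \eqref{eq:obs} with a small fixed multiple of $\theta$, and use the doubling property of $\Psi$.

(c) Put $\ell=|x-y|$. If $\ell>r_0/2$, use (b). Otherwise take a chart at $x$ and let $y'=y-\frac12\theta\ell e_d$. Then $\ell/2\le|x-y'|\le3\ell/2$ and $(x-y')\cdot n(x)\ge\theta\ell/2$. Also $h(y')\le-\theta\ell/2$, so $\dist(y',\Omega)\ge\theta\ell/(2A)$. Apply \eqref{eq:obs} to $y'$ with $\theta/(3A)$ in place of $\theta$.
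\end{proof}

\subsection{Power weights}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Estimate \eqref{eq:pq} corresponds to the admissible function $\eta(a,R)=\min\{1,a^{p-1}\}(1+R^2)^{-q/2}$. For this choice,
\begin{equation}\label{eq:Psi}
\Psi(\theta)\asymp\sup_{R\in\cS}\frac{R}{(1+R)^{q}}\min\{1,(R\theta)^{p-1}\}\min\{\lambda(R)^{-2},(R\theta)^2\}.
\end{equation}
For $R\le1$ the expression is comparable to $R^{p+2}\theta^{p+1}$. The same is true on any bounded range of speeds, with constants depending on that range. In the bounded-velocity models we thus have $\Psi(\theta)\asymp\theta^{p+1}$.

In the unrestricted models, the expression is comparable to a piecewise power of $R\ge1$. For Gaussian measure the breakpoints are $R=1,\theta^{-1/2},\theta^{-1}$. The values there are comparable to
\[
\theta^{p+1},\qquad\theta^{(p+q)/2},\qquad\theta^{q+1},
\]
and the last piece is $R^{-1-q}$. For Lebesgue measure the breakpoints are $R=1,\theta^{-1}$, the values are comparable to $\theta^{p+1}$ and $\theta^{q-1}$, and the last piece is $R^{1-q}$. Hence $\Psi(\theta)\asymp\theta^k$ in all cases, except for the unrestricted Lebesgue model with $q<1$, where $\Psi=\infty$ and $k<0$.

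If $k\ge1$ and $(\mathrm I_{1/k})$ holds, Proposition~\ref{prop:chords}(a) gives \eqref{eq:pq}. Conversely, suppose that \eqref{eq:pq} holds. Part (b) forces $k\ge1$. Part (c) then gives $\theta\lesssim|x-y|^{1/k}$ whenever $x\in\Sigma$, $y\notin\Omega$, and $(x-y)\cdot n(x)=\theta|x-y|>0$. This is $(\mathrm I_{1/k})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
A fixed test function supported in $\{|v|<1\}$ shows that $C_\eta\gtrsim1$. By Proposition~\ref{prop:chords}(a) and (b), whose constants are independent of $L$,
\[
C_\eta\asymp1+\sup_{0<\theta\le1}\frac{\Psi(\theta)}\theta
=1+\sup_{0<a\le R\le L}\frac{R^2\,\omega_p(a)}{1+a^2\lambda(R)^2}.
\]
For Lebesgue measure the supremum is comparable to $L^2$; take $a=1$ and $R=L$. For Gaussian measure, speeds $R\le1$ contribute at most one. For $R\ge1$ the quotient is comparable to $R^2a^p$ if $a\le1/R$, to $a^{p-2}$ if $1/R\le a\le1$, and to $1/a$ if $a\ge1$. Its supremum in $a$ is thus comparable to $\max\{R^{2-p},1\}$.
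\end{proof}

\begin{lemma}\label{lem:convex}
Every bounded $\Cs^{1,\alpha}$ domain satisfies \eqref{eq:I}. A bounded convex domain satisfying \eqref{eq:I} is of class $\Cs^{1,\alpha}$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:I} is automatic when $|x-y|$ is bounded below, and lowering $y$ in a chart decreases $(x-y)\cdot n(x)$. It is therefore equivalent to the validity, in a finite set of charts, of
\[
\Phi(z')-\Phi(z)-\nabla\Phi(z)\cdot(z'-z)\le C|z'-z|^{1+\alpha}
\]
for almost every $z$ and all nearby $z'$. This holds if $\Phi\in\Cs^{1,\alpha}$. If $\Phi$ is convex, the left-hand side is also nonnegative. The affine approximations at two such points $z_1,z_2$ then differ by at most $C|z_1-z_2|^{1+\alpha}$ on $B(z_1,|z_1-z_2|)$. Hence $|\nabla\Phi(z_1)-\nabla\Phi(z_2)|\le C|z_1-z_2|^\alpha$.
\end{proof}

\section{Trace operators and Green's formula}\label{sec:green}

Let $\cX$ denote $\cX_\mu(\Omega)$ or, in the bounded-support model, its closed subspace of functions with velocity support in $\overline B_L$. By Theorem~\ref{thm:universal} and Proposition~\ref{prop:density}, restriction to the boundary extends uniquely to a bounded operator
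\[
\Tr\colon\cX\longrightarrow\Lp^2\big(\Gamma,|v\cdot n|W_\Omega\dd\mu\dd S\big).
\]
The weight $W_\Omega$ is positive on $\Gamma_\pm$, because a transversal ray spends a positive time in $\Omega$. Thus, if $f_j\in\cD$ and $f_j\to f$ in $\cX$, a subsequence converges to $\Tr f$ almost everywhere on $\Gamma_\pm$. By Fatou's lemma, every trace estimate that holds on $\cD$ holds on $\cX$, with this one trace.

\begin{proposition}[Green's formula]\label{prop:green}
On every bounded Lipschitz domain and in each model, every $f\in\cX$ satisfies
\begin{equation}\label{eq:green}
\int_{\Gamma_+}(\Tr f)^2|v\cdot n|\dd\mu\dd S=\int_{\Gamma_-}(\Tr f)^2|v\cdot n|\dd\mu\dd S+2\int_\Omega\pair{Tf}{f}\dd x,
\end{equation}
where the two boundary integrals are either both finite or both infinite. If they are finite for $f$ and for $g$, then
\[
\int_\Gamma\Tr f\,\Tr g\;v\cdot n\dd\mu\dd S=\int_\Omega\big(\pair{Tf}{g}+\pair{Tg}{f}\big)\dd x .
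\]
In the bounded-velocity models, they are finite for all $f\in\cX$ if and only if $\Omega$ satisfies $(\mathrm I_{1/2})$.
\end{proposition}

\begin{proof}
For $N\ge1$, let $\beta_N(t)=t^2/(1+t^2/N^2)$ and $\chi_N(v)=\chi(v/N)$. Here $\chi\in\Cs_c^\infty(\R^d)$ is radially nonincreasing and equals one on $\overline B_1$. For $f\in\cD$,
\[
\int_\Gamma\chi_N\beta_N(\Tr f)\,v\cdot n\dd\mu\dd S=\int_\Omega\pair{Tf}{\chi_N\beta_N'(f)}\dd x .
\]
This identity extends to $f\in\cX$. On the left, use almost everywhere convergence and the boundedness of $\beta_N$. On the right, $f\mapsto\beta_N'(f)$ is continuous on $\Lp^2(\Omega;\Hs^1_\mu)$, since $\beta_N'(0)=0$ and $\beta_N''$ is bounded and continuous.

As $N\to\infty$, we have $\beta_N''\to2$ pointwise and boundedly, so $\chi_N\beta_N'(f)\to2f$ in $\Lp^2(\Omega;\Hs^1_\mu)$. Monotone convergence on $\Gamma_+$ and on $\Gamma_-$ gives \eqref{eq:green}. Polarisation gives the bilinear formula. The last assertion follows from the closed graph theorem and Theorem~\ref{thm:class}.
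\end{proof}

In particular, the energy proof of uniqueness for the inflow problem is valid even where the natural trace estimate fails. If $\Tr f=0$ on $\Gamma_-$ and $Tf=-\mathcal Af$ for a coercive operator $\mathcal A\colon\Hs^1_\mu\to\Hs^{-1}_\mu$, then \eqref{eq:green} forces $f=0$.

\appendix

\section{Density on Lipschitz domains}

The following fact is essentially known; see \cite[Proposition~2.2]{AAMN}, \cite[Appendices~A and~B]{NV}, and \cite[Theorem~2]{ES}. We recall the argument, since some of these statements assume a $\Cs^1$ boundary.

\begin{proposition}\label{prop:density}
On every bounded Lipschitz domain and in each model, $\cD$ is dense in $\cX$.
\end{proposition}

\begin{proof}
Multiplication by the cut-offs $\chi_N(v)$ above commutes with $T$ and is uniformly bounded on $\Hs^{\pm1}_\mu$. It converges strongly to the identity on $\Hs^1_\mu$ and on $\Lp^2(\mu)$, hence also on $\Hs^{-1}_\mu$. We may therefore assume that $f$ has bounded velocity support. Multiplication by smooth functions of $x$ then preserves $\cX$. By a partition of unity, we may assume that $f$ is supported either in the interior or in one chart.

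In the interior, mollify in $x$. In a chart, put
\[
f_\varepsilon(x,v)=\int\psi(\xi)f(x+\varepsilon\xi,v)\dd\xi,
\]
where $\psi\in\Cs_c^\infty(B(e_d,1/A))$ has integral one and $f$ is extended by zero. For $x$ in the closed epigraph, only interior points are sampled. Hence $Tf_\varepsilon=(Tf)_\varepsilon$ there, and $f_\varepsilon\to f$ in $\cX$.

It remains to approximate an element of $\Cs_c^\infty(\R^d;\Hs^1_\mu)$ with velocity support in a fixed closed ball. For such functions, the norm of $\Hs^1(\R^d;\Hs^1_\mu)$ dominates the graph norm. In that norm, finite sums of products $\varphi(x)u(v)$ are dense, where $\varphi\in\Cs_c^\infty(\R^d)$ and $u$ is smooth and compactly supported in the open ball. Here we use that an $\Hs^1(\R^d)$ function supported in a closed ball belongs to $\Hs^1_0$ of that ball. In the spherical model, take $u\in\Cs^\infty(\Sph^{d-1})$ instead.
\end{proof}

\end{document}
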